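\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Elliptic fibrations and Hilbert Property,\\ one cover at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variety over a number field has the Hilbert Property when its rational points do not form a thin set. We give a short proof of Demeio's sufficient condition for a surface with several elliptic fibrations to have this property.

The proof is an induction on the number of covers. It needs neither Faltings' theorem nor the lemma of Corvaja and Zannier on unions of cosets. The inductive step works in any dimension, and also gives Demeio's theorem on smooth cubic hypersurfaces.
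\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a criterion for the \textit{Hilbert Property}.

A variety $X$ over a number field $K$ has this property if, given finitely many covers of $X$ of degree $\geq 2$, the points of $X(K)$ that lift to a $K$-point on none of them are Zariski-dense (see \cite[Ch.~3]{SerreTopics} and Section \ref{background}). Much of its interest comes from the Inverse Galois Problem, which would be solved if all unirational varieties were known to have it. The criterion in question is \cite[Theorem 1.2]{Demeio}:

\begin{theorem}[Demeio]\label{main}
Let $K$ be a number field, $E$ a smooth, projective, geometrically connected surface over $K$, and $\pi_1,\dots,\pi_n:E\to\P_1$, with $n\geq2$, elliptic fibrations. Write $F$ for the union of the curves on $E$ that are contracted by every $\pi_j$. Assume that $E(K)$ is Zariski-dense and that $E\setminus F$ is simply connected. Then $E$ has the Hilbert Property.
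\end{theorem}

The method of moving rational points along two elliptic fibrations is due to Corvaja and Zannier \cite{CZ}, who applied it to the surface $x^4+y^4=z^4+w^4$. It was developed in \cite{Demeio0} and \cite{Demeio}. The later extensions of Theorem \ref{main} by Gvirtz-Chen and Mezzedimi \cite[Theorem 6.1]{GM} and by Demeio, Streeter and Winter \cite[Theorem 1.1]{DSW} both call upon the proof in \cite{Demeio}.

That proof starts from a family of covers that lifts all rational points outside a proper closed subset. It determines the genus of the fibers of every cover with respect to every fibration, using relative normalizations and desingularized fibered products. It then discards covers by combining Faltings' theorem, the Mordell--Weil theorem and a lemma on unions of cosets \cite[Lemma 3.2]{CZ}.

We also move points along fibers, but we add the covers one at a time. Suppose that $P$ is a general rational point that lifts to none of the first $m-1$ covers. We choose a fibration along whose fibers the $m$-th cover ramifies, and we take $P$ \emph{as the origin} of its fiber. On this fiber we pick a sufficiently divisible point $R$ of infinite order. No multiple of $R$ lifts to a component of genus $1$ above the fiber, since otherwise the dual isogeny would give a lift of $P$. Few multiples lift to the components of higher genus. So most of them avoid all $m$ covers.

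In this way the coset lemma and the auxiliary surfaces disappear, and at each step only the ramification of one cover along one fibration is examined. Moreover, ``few'' need no longer mean ``finitely many'', so Faltings' theorem can be replaced by Mumford's much more elementary estimate of 1965. Like the earlier proofs, ours uses Merel's theorem to find points of infinite order.

Theorem \ref{main} is proved in Section \ref{surfaces}. In Section \ref{cubics}, which is not needed for that proof, we deduce from the same inductive step the result of \cite{Demeio} on cubic hypersurfaces.

\section{Background}\label{background}

We fix here the terminology, and state the two arithmetic results that we use.

\paragraph{Notation}

Varieties and morphisms are defined over a number field $K\subset\C$. The words ``open'' and ``dense'' refer to the Zariski topology, while ``simply connected'' refers to the space of complex points. The letter $X$ denotes a smooth, projective, geometrically connected variety.

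An \textit{elliptic fibration} is a morphism $\pi:X\to\P_r$, $r\geq1$, whose generic fiber is a smooth geometrically connected curve of genus $1$. No section is required. A \textit{cover} of $X$ is a finite surjective morphism $\phi:Y\to X$ of degree $\geq2$, with $Y$ normal and geometrically integral.

\paragraph{Ramification}

The \textit{branch locus} of a cover is the image of the set of points where it is not \'etale. By the Zariski--Nagata purity theorem \cite[Tag 0BMB]{Stacks}, all its irreducible components have codimension $1$ in $X$. Following \cite{DSW}, we call a cover \textit{horizontally ramified} for an elliptic fibration $\pi:X\to\P_r$ if one of these components dominates $\P_r$.

\paragraph{Hilbert Property}

Given covers $\phi_i:Y_i\to X$, $i=1,\dots,m$, we set
\[
A(\phi_1,\dots,\phi_m)=X(K)\setminus\bigcup_{i=1}^m\phi_i(Y_i(K)).
\]
For $m=0$ this set is $X(K)$.

\begin{definition}
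The variety $X$ has the \textit{Hilbert Property} if $A(\phi_1,\dots,\phi_m)$ is dense for every finite family of covers.\footnote{One gets the same notion by allowing all dominant generically finite morphisms $Y\to X$ of degree $\geq 2$ with $Y$ integral. Indeed, replacing $Y$ by the normalization of $X$ in $K(Y)$ changes the image of $Y(K)$ only inside a proper closed subset, and a normal integral variety with a $K$-point is geometrically integral.}
\end{definition}

\paragraph{Rational points on curves}

The first result bounds torsion, and the second counts points in genus $\geq2$.

\begin{theorem}[Merel \cite{Merel}]\label{merel}
There is an integer $M\geq1$, depending only on $K$, that annihilates the torsion subgroup of $C(K)$ for every elliptic curve $C/K$.
\end{theorem}

\begin{theorem}[Mumford \cite{Mumford}]\label{mumford}
Let $W/K$ be a smooth, projective, geometrically connected curve of genus $\geq2$, and $h$ a logarithmic Weil height attached to a divisor of positive degree on $W$. Then
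\[
\#\{w\in W(K): h(w)\leq T\}=O(\log T)\qquad\text{as }T\to\infty.
\]
\end{theorem}

A textbook account of Theorem \ref{mumford} is in \cite[\S B.6]{HS}. Its proof needs only the Mordell--Weil theorem and the basic theory of heights on Jacobians.

\section{Hilbert Property for elliptic surfaces}\label{surfaces}

Theorem \ref{main} will follow by repeated application of the next proposition.

\begin{proposition}\label{step}
Let $\phi_i:Y_i\to X$, $i=1,\dots,m$, be covers, and suppose that $\phi_m$ is horizontally ramified for some elliptic fibration $\pi:X\to\P_r$. If $A(\phi_1,\dots,\phi_{m-1})$ is dense, then so is $A(\phi_1,\dots,\phi_m)$.
\end{proposition}

Its proof rests on two lemmas. The first is a known consequence of Merel's theorem (see \cite{vanLuijk} and \cite[Lemma 3.2]{Demeio}), and we include the standard argument.

\begin{lemma}\label{rank}
Let $\pi:X\to\P_r$ be an elliptic fibration. There is a dense open set $U\subset X$ such that, for every $P\in U(K)$, the fiber through $P$, with origin $P$, is an elliptic curve with a $K$-point of infinite order.
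\end{lemma}

\begin{proof}
Let $B\subset\P_r$ be a dense open set over which $\pi$ is smooth with geometrically connected fibers of genus $1$, and put $X_0=\pi^{-1}(B)$. Fix an ample line bundle $H$ on $X$, and let $d>0$ be its degree on these fibers. For a point $x$ of $X_0$, with fiber $C_x$, put
\[
L_x=H|_{C_x}(-dx)\in\Pic^0(C_x).
\]
These bundles form the family $\mathrm{pr}_2^*H(-d\Delta)$ on $\mathrm{pr}_1:X_0\times_BX_0\to X_0$, where $\Delta$ is the diagonal.

With $M$ as in Theorem \ref{merel}, let $\Sigma\subset X_0$ be the set where $L_x^{\otimes M}$ is trivial. It is closed by semicontinuity, because a line bundle of degree $0$ is trivial exactly when it has a nonzero section. It meets each geometric fiber in a finite set, because there, after a choice of origin, $x\mapsto L_x^{\otimes M}$ is multiplication by $-Md$ followed by a translation. So $U=X_0\setminus\Sigma$ is open and dense. For $P\in U(K)$, the class $L_P$ is a $K$-point of $\Pic^0(C_P)\cong(C_P,P)$ that is not killed by $M$, and hence has infinite order.
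\end{proof}

\begin{lemma}\label{curve}
Let $(C,P)$ be an elliptic curve over $K$, with origin $P$, having a $K$-point of infinite order. Let $f:Z\to C$ be a finite morphism from a smooth projective curve, possibly disconnected. Suppose that no $K$-point of $Z$ above $P$ lies on a component of genus $1$. Then $C(K)\setminus f(Z(K))$ is infinite.
\end{lemma}

\begin{proof}
Choose $R\in(\deg f)!\cdot C(K)$ of infinite order. Let $W$ be a component of $Z$ with a $K$-point. It is geometrically connected, and it has genus $\geq1$ because it dominates $C$.

\emph{If $W$ has genus $1$, no multiple of $R$ lies in $f(W(K))$.} Indeed, suppose that $f(w)$ is such a multiple, with $w\in W(K)$. The degree $e$ of $f|_W$ divides $(\deg f)!$, so $f(w)=eS$ for some $S\in C(K)$. The map $g=f|_W-f(w)$ is an isogeny $(W,w)\to(C,P)$ of degree $e$. Its dual $\hat g$ is defined over $K$ and satisfies $g\circ\hat g=[e]$. Hence $w'=\hat g(-S)$ is a $K$-point of $W$ with
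\[
f(w')=f(w)+g(w')=eS-eS=P,
\]
against the hypothesis.

\emph{If $W$ has genus $\geq2$, only $O(\log T)$ of the points $R,2R,\dots,TR$ lie in $f(W(K))$.} Indeed, let $\hat h$ be the canonical height on $C$ attached to the divisor $(P)$. Then $\hat h\circ f$ is a Weil height on $W$ attached to the pullback of $(P)$. It is at most $T^2\hat h(R)$ at every point above $R,2R,\dots,TR$, so Theorem \ref{mumford} applies.

As $Z$ has finitely many components, all but $O(\log T)$ of the $T$ distinct points $R,2R,\dots,TR$ lie outside $f(Z(K))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Write $Y_{i,b}$ for the fiber of $\pi\circ\phi_i$ over $b\in\P_r$, and $\eta$ for the generic point of $\P_r$. Each $Y_{i,\eta}$ is a normal integral projective curve over a field of characteristic $0$, so it is smooth.

Pull back to $Y_{m,\eta}$ a nonzero regular $1$-form on the genus $1$ curve $\pi^{-1}(\eta)$. The result is nonzero and regular, and it has a zero because $\phi_m$ is horizontally ramified. So the canonical bundle of the integral curve $Y_{m,\eta}$ has positive degree, and is therefore ample. For proper morphisms, smoothness and ampleness extend from the generic fiber to a neighborhood of it (for ampleness, see \cite[Th\'eor\`eme 4.7.1]{EGA}). Hence there is a dense open set $B\subset\P_r$ such that, for all $b\in B(K)$:
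\begin{enumerate}
\item[(a)] the curves $Y_{1,b},\dots,Y_{m,b}$ are smooth;
\item[(b)] the canonical bundle of $Y_{m,b}$ is ample, that is, all geometric components of $Y_{m,b}$ have genus $\geq2$.
\end{enumerate}

Let $V\subset X$ be any nonempty open set, and let $U$ be as in Lemma \ref{rank}. By hypothesis there is a point
\[
P\in A(\phi_1,\dots,\phi_{m-1})\cap V\cap U\cap\pi^{-1}(B).
\]
Put $b=\pi(P)$ and $C=\pi^{-1}(b)$, and let $f:Z=\coprod_{i=1}^mY_{i,b}\to C$ be induced by the $\phi_i$. By the choice of $P$, a $K$-point of $Z$ above $P$ can only lie on $Y_{m,b}$, which has no component of genus $1$. So Lemma \ref{curve} shows that $C$ contains infinitely many points of $A(\phi_1,\dots,\phi_m)$. Since $P\in V$, the set $C\setminus V$ is finite, and therefore one of these points lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:Y\to E$ be a cover. It is not \'etale over the dense open set\footnote{If a smooth fiber of $\pi_1$ is contracted by all the $\pi_j$, then so is every fiber of $\pi_1$, by numerical equivalence. This gives $F=E$, which is excluded since a simply connected space is nonempty. So $F$ is a union of components of the finitely many singular fibers of $\pi_1$.} $E\setminus F$, for otherwise it would give a connected covering of degree $\geq2$ of a simply connected space. By purity, its branch locus contains an irreducible curve $D\not\subset F$. Some $\pi_j$ does not contract $D$, and $\phi$ is horizontally ramified for this $\pi_j$.

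Thus any cover of $E$ can play the role of $\phi_m$ in Proposition \ref{step}. Since $E(K)$ is dense, induction on $m$ shows that $A(\phi_1,\dots,\phi_m)$ is dense for all covers $\phi_1,\dots,\phi_m$.
\end{proof}

\begin{remark}
A reader who prefers to quote Faltings' theorem may use it in the second case of Lemma \ref{curve}, and then heights are not needed at all.
\end{remark}

\section{Cubic hypersurfaces with the Hilbert Property}\label{cubics}

In Proposition \ref{step} the fibration may be chosen after the cover. This gives a quick proof of \cite[Theorem 3.1]{Demeio}, whose two-dimensional case goes back to Manin \cite[\S46]{Manin}, as pointed out in \cite{DSW}. We project from a line, as is done in \cite{Demeio} for surfaces. Here the projection works in all dimensions at once, so no induction on the dimension and no fibration theorem are required.

\begin{theorem}[Demeio]
For $n\geq3$, every smooth cubic hypersurface $X\subset\P_n$ with $X(K)\neq\emptyset$ has the Hilbert Property.
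\end{theorem}

\begin{proof}
A smooth cubic hypersurface of dimension $\geq2$ with a $K$-point is unirational over $K$ \cite{Kollar}, so $X(K)$ is dense. By induction, it suffices to show that $A(\phi_1,\dots,\phi_m)$ is dense whenever $A(\phi_1,\dots,\phi_{m-1})$ is.

The Lefschetz hyperplane theorem shows that $X$ is simply connected. So the branch locus of $\phi_m$ has a component $D$, of dimension $n-2$. Choose a line $\ell\subset\P_n$, defined over $K$, that misses $D$ and meets $X$ in three distinct geometric points. This is possible because both conditions are open and nonempty on the Grassmannian, whose $K$-points are dense.

Let $X'$ be the blowup of $X$ in $\ell\cap X$. Projection from $\ell$ gives a morphism $\pi:X'\to\P_{n-2}$, whose fibers are the plane cubics $\Pi\cap X$, for $\Pi$ a plane containing $\ell$. As $X'$ is smooth, so is the generic fiber, and $\pi$ is an elliptic fibration. Every such plane meets $D$, for dimension reasons, and does so away from $\ell$. Hence $D$ dominates $\P_{n-2}$.

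Let $\phi_i'$ be the normalization of $X'$ in the function field of the $i$-th cover. It agrees with $\phi_i$ over $X\setminus\ell$. So $A(\phi_1',\dots,\phi_{m-1}')$ is dense, and $\phi'_m$ is horizontally ramified for $\pi$. By Proposition \ref{step}, $A(\phi_1',\dots,\phi_m')$ is dense, and hence so is $A(\phi_1,\dots,\phi_m)$.
\end{proof}

\end{document}
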